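\documentclass[aps,prl,twocolumn,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Saturation of the Fujita-Miyazawa-Type Force and a Pure Three-Body Interaction among Bose Polarons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Impurities in a Bose-Einstein condensate near a Feshbach resonance have been predicted to feel a Fujita-Miyazawa-type three-body force, whose perturbative expression diverges as the resonance narrows.
We determine this force to leading order in the gas parameter, both off and on resonance.
Off resonance, we sum all processes of that order and obtain every long-wavelength multi-body coupling in closed form.
On resonance, we enclose the exact energy of heavy impurities between the energies of two spin models, without the Bogoliubov approximation, and thereby sum the Fujita-Miyazawa mechanism to all orders.
The resulting three-body potential is attractive for every triangle.
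Its largest magnitude is $J_{\rm min}+J_{\rm mid}/2$, where $J_{\rm min}\le J_{\rm mid}$ are the two weakest Yukawa bonds, so it can exceed the pair potential.
In a finite window of detuning, the pair potential vanishes in the narrow limit while the three-body potential stays finite.
Such a window exists for a $K$-body force with any $K$.
\end{abstract}
\maketitle

{\it Introduction.---}
When the internal excitations of composite particles are eliminated from a theory, forces among three or more particles remain.
They carry an excitation energy in the denominator and are usually small corrections to the pair force.
The classic example is the Fujita-Miyazawa (FM) force, in which one pion excites a nucleon $N$ to the $\Delta$ resonance and a second pion deexcites it~\cite{FM,Hammer}.
Nature fixes the $N$--$\Delta$ splitting, so nuclei cannot tell us what becomes of this force when the splitting closes.

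Cold atoms offer more freedom.
Multi-body interactions arise there from higher lattice bands~\cite{Johnson}, from Rydberg states~\cite{Honer,Samajdar}, and from Rabi couplings, which can be arranged to cancel the two-body term~\cite{Petrov}.
In Rabi-coupled condensates, both a three-body attraction and the saturation of the mean-field energy have been measured~\cite{Hammond,Eid}.

The closest analog of the nuclear problem is a set of impurities in a Bose-Einstein condensate (BEC), where phonon exchange gives a Yukawa potential~\cite{Bijlsma}.
Three-body terms for structureless impurities were studied in Refs.~\cite{Naidon,Panochko}.
Tajima, Nakano, and Iida~\cite{TNI} recognized that a dressed Feshbach molecule can act as the $\Delta$, and derived an FM-type force at fourth order in the one-phonon vertices.
Their result leaves two questions open.
It omits the two- and three-phonon vertices, so it need not be the full three-body force.
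It also grows without bound at a narrow resonance, so it cannot say how strong the force can be made.

In this work, we answer both questions.
We first obtain the complete leading-order force, Eqs.~\eqref{eq:V3}--\eqref{eq:U3}, which differs from that of Ref.~\cite{TNI} in sign and line shape.
We then treat the resonance nonperturbatively.
Our main results are the exact bounds~\eqref{eq:sandwich}, the sharp limit~\eqref{eq:main} on the three-body potential, and the pure three-body regime of Eq.~\eqref{eq:tent}.
We build on two known ideas: a pinned impurity with two internal states acts as a spin~\cite{Recati,Shi}, and phonons induce Ising couplings between such spins~\cite{Klein,Orth}.
What we add to them is an error bound for the full interacting Hamiltonian and the analysis of the resulting multi-body forces.

{\it Model.---}
We set $\hbar=1$ and work in three dimensions at zero temperature.
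Each impurity is either an open-channel atom $|c\rangle$ or a closed-channel molecule $|A\rangle$.
For $K$ heavy impurities at distinct positions $\bm r_i$, the two-channel Hamiltonian of Ref.~\cite{TNI} is $\hat H=\hat H_b+\sum_i\hat h_i$, with
\begin{align}
\hat H_b&=\int d^3r\Big[\hat b^\dag\Big(-\frac{\nabla^2}{2M_b}-\mu_b\Big)\hat b
+\frac{U_{bb}}{2}\hat b^{\dag2}\hat b^2\Big],\nonumber\\
\hat h_i&=U_{bc}\hat P_i\hat b_i^\dag\hat b_i+\tilde\nu(1-\hat P_i)
-g\big(|A\rangle_i\langle c|\,\hat b_i+{\rm h.c.}\big).
\label{eq:H}
\end{align}
Here $\hat b_i=\hat b(\bm r_i)$ is the boson field, $\hat P_i=|c\rangle_i\langle c|$, and $\tilde\nu=\nu-\mu_b$, where $\nu$ is the molecular level.
We assume $U_{bb}>0$ and $U_{bc}\neq0$, and choose the phase of $|A\rangle$ so that $g>0$.
The contact terms are regularized on a periodic cubic lattice of spacing $\ell$.
Finite impurity masses are restored in Eq.~\eqref{eq:mobile}.

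Let $E_S$ be the ground-state energy, relative to the pure gas, when only the impurities in the set $S$ are present.
The $K$-body potential is $V_K=\sum_S(-1)^{K-|S|}E_S$.
In particular,
\begin{align}
V_3=E_{123}-E_{12}-E_{13}-E_{23}+3E_1 .
\label{eq:def}
\end{align}

We write $n_0=\mu_b/U_{bb}$, $\xi=(4M_b\mu_b)^{-1/2}$, and $\Omega=g\sqrt{n_0}$, and introduce
\begin{align}
\lambda=\frac{a_{bb}}{\xi}=\frac{1}{16\pi n_0\xi^3},\qquad
y=\frac{\Omega}{|U_{bc}|n_0},
\end{align}
where $a_{bb}=M_bU_{bb}/4\pi$.
The gas is dilute for $\lambda\ll1$, and we call the resonance narrow for $y\ll1$.
Expansions in $\lambda$ are made in infinite volume at fixed $K$, $U_{bc}/U_{bb}$, $r_{ij}/\xi$, and $\ell/\xi$.
Energy errors are given in units of $\mu_b$, and leading coefficients are quoted for $\ell\to0$.

In a classical field $b=\sqrt n$, the matrix $h_i$ has a lower state $|N\rangle$ of energy $\epsilon(n)$ and an upper state $|\Delta\rangle$ of energy $\epsilon(n)+R(n)$, where
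\begin{align}
\epsilon(n)&=\tfrac12\left[U_{bc}n+\tilde\nu-R(n)\right],\nonumber\\
R(n)&=\sqrt{(\tilde\nu-U_{bc}n)^2+4g^2n}.
\end{align}
Differentiating twice gives
\begin{align}
\epsilon''=2g^2(g^2-U_{bc}\tilde\nu)/R^3 .
\label{eq:eps2}
\end{align}
Unless an argument is shown, these functions are evaluated at $n_0$.

{\it Loop-expansion approach to the effective interaction.---}
We first keep $\Omega/\mu_b$ and $\tilde\nu/\mu_b$ fixed.
After the substitution $b=\sqrt{n_0}\,\phi$, the action of the medium is $1/\lambda$ times a fixed functional of $\phi$.
The trace over the two states of impurity $i$ adds a functional $W_i[\phi]$ that is independent of $\lambda$.
Both involve the phase of $\phi$ only through its derivatives, so the usual loop expansion~\cite{Andersen} is infrared finite.

Consider a connected diagram with $I$ phonon lines, $v$ medium vertices, and $m$ vertices from the $W_i$.
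It has $L=I-v-m+1$ loops and is of order
\begin{align}
\lambda^{I-v}=\lambda^{m-1+L}.
\end{align}
A diagram that misses any of the $K$ impurities cancels from $V_K$.
Hence $V_K=O(\lambda^{K-1})$, and its leading term is the sum of all trees containing each impurity once.

Every line of such a tree carries zero frequency.
We may therefore replace $W_i$ by its static value and take $\phi=1+u$ real.
The trees are then generated by
\begin{align}
\mathcal F[u]={}&\frac{n_0}{2M_b}\int d^3r\Big[(\nabla u)^2+\frac{(u+u^2/2)^2}{\xi^2}\Big]\nonumber\\
&+\sum_i\epsilon\big(n_0[1+u(\bm r_i)]^2\big).
\label{eq:F}
\end{align}
The propagator of $u$ is $D/(4U_{bb}n_0^2)$, where
\begin{align}
D(r)=\frac{e^{-r/\xi}}{4\pi\xi^2r},\qquad D_{\bm q}=\frac{1}{1+q^2\xi^2}.
\end{align}
The three-phonon vertex is $12U_{bb}n_0^2$.
The impurity vertices with one and two legs are $e_1=2n_0\epsilon'$ and $e_2=2n_0\epsilon'+4n_0^2\epsilon''$.

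{\it Complete three-body force off resonance.---}
Two impurities admit one tree, which gives $V_2=-\epsilon'^2D(r_{12})/U_{bb}$.
Three impurities admit three chains and one star.
Their sum is
\begin{align}
V_3={}&\frac{\epsilon'^2}{U_{bb}^2}\Big(\epsilon''+\frac{\epsilon'}{2n_0}\Big)
\sum_{\rm cyc}D(r_{12})D(r_{13})\nonumber\\
&-\frac{3\epsilon'^3}{2n_0U_{bb}^2}\int d^3r\prod_{i=1}^3D(|\bm r-\bm r_i|)+O(\lambda^3).
\label{eq:V3}
\end{align}
To identify the FM process, let $\Gamma=2U_{bc}n_0P-\Omega\sigma^x$ be the one-phonon vertex, with $\sigma^x=|A\rangle\langle c|+|c\rangle\langle A|$.
Perturbation theory in $u$ gives $e_1=\langle N|\Gamma|N\rangle$ and
\begin{align}
e_2=2U_{bc}n_0\langle N|P|N\rangle-\frac{2|\langle\Delta|\Gamma|N\rangle|^2}{R}.
\label{eq:e2}
\end{align}
The last term is the FM process, and it is never repulsive.
The first term is the two-phonon vertex.
Both it and the star are of the same order in $\lambda$ as the FM term.

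The same trees apply to mobile impurities.
Adding $k^2P/2M_c+k^2(1-P)/2M_A$ to the $2\times2$ matrix gives real eigenvectors $|N_{\bm k}\rangle$ and $|\Delta_{\bm k}\rangle$, with energies $\epsilon^N_{\bm k}$ and $\epsilon^\Delta_{\bm k}$.
Consider a collision $\bm k_i\to\bm k_i-\bm q_i$ in which each $|\bm k_i|$ is unchanged.
The phonons are static, and ${\rm Im}\,\phi$ decouples because $\langle N_{\bm k}|\sigma^y|N_{\bm k}\rangle=0$.
Leaving out the iterated pair force, which has an intermediate $N$ state, the direct amplitude is
\begin{align}
U={}&\sum_{\rm cyc}w_2w_3\Big[2U_{bc}n_0\langle P\rangle_1
-\sum_{j=2,3}\frac{|\langle\Delta_{\bm k_1+\bm q_j}|\Gamma|N_{\bm k_1}\rangle|^2}
{\epsilon^\Delta_{\bm k_1+\bm q_j}-\epsilon^N_{\bm k_1}}\Big]\nonumber\\
&-12U_{bb}n_0^2\,w_1w_2w_3 .
\label{eq:mobile}
\end{align}
Here $\langle\cdots\rangle_i$ is taken in $|N_{\bm k_i}\rangle$, and $w_i=\langle\Gamma\rangle_iD_{\bm q_i}/(4U_{bb}n_0^2)$.

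At zero momenta Eq.~\eqref{eq:mobile} is independent of the impurity masses and equals $U_3=\int d^3r_2\,d^3r_3\,V_3$.
The terms of Eq.~\eqref{eq:V3} proportional to $\epsilon'^3$ cancel in this integral, leaving
\begin{align}
U_3=\frac{3\epsilon'^2\epsilon''}{U_{bb}^2}
=\frac{6g^2\epsilon'^2\,(g^2-U_{bc}\tilde\nu)}{U_{bb}^2R^3}.
\label{eq:U3}
\end{align}
The coupling can thus have either sign.
It changes sign at $\tilde\nu=g^2/U_{bc}$, which is the zero crossing of the interspecies scattering length, shifted by $\mu_b$.
At $g=0$ the chains reproduce the value $3U_{bc}^3/(2n_0U_{bb}^2)$ of Ref.~\cite{Naidon} for open-channel impurities, and the star cancels it.

To compare with Ref.~\cite{TNI}, take $U_{bc}>0$ and use its variables $x=\tilde\nu/(U_{bc}n_0)-1$ and $\alpha=6U_{bc}^3/(U_{bb}^2n_0)$:
\begin{align}
U_3=-\frac{\alpha y^2(1+x-y^2)}{4(x^2+4y^2)^{3/2}}
\left(1+\frac{x-2y^2}{\sqrt{x^2+4y^2}}\right)^2 .
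\end{align}
For $|x|\lesssim y\ll1$ the FM process dominates, as proposed there.
At $x=0$, however, we find $U_3\simeq-\alpha/(32y)$, whereas the formula in that preprint gives $+\alpha/(32y)$ and is never negative.
The attractive sign is required by Eq.~\eqref{eq:e2}, since a virtual excitation lowers the energy.

The higher couplings $U_K=\int d^3r_2\cdots d^3r_K\,V_K$ follow in the same way.
Integration over positions sets every momentum in a tree to zero.
Hence $\mathcal G(\rho)=\rho\epsilon+\sum_{K\ge2}U_K\rho^K/K!$ is the stationary value of $U_{bb}(n-n_0)^2/2+\rho\,\epsilon(n)$.
This is also the mean-field equation of state, at fixed $\mu_b$, of condensed bosonic impurities of density $\rho$ and any mass.
Stationarity gives $n=n_0-\rho\epsilon'(n)/U_{bb}$ and $d\mathcal G/d\rho=\epsilon(n)$.
Lagrange's inversion formula then yields
\begin{align}
U_K=\Big(-\frac{1}{U_{bb}}\Big)^{K-1}
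\frac{d^{K-2}}{dn^{K-2}}\big[\epsilon'(n)\big]^K\Big|_{n_0}.
\label{eq:UK}
\end{align}
The case $K=2$ is the known induced interaction at fixed chemical potential~\cite{BBP,Levinsen}.

Near a narrow resonance, each further derivative of $\epsilon'$ brings a factor $1/R$, so each further impurity vertex brings a factor $\lambda\mu_b/R$.
The expansion therefore fails for $|x|,y\lesssim\lambda$, where the force is strongest.

{\it Two-sided bounds at resonance.---}
We now avoid expanding in $1/R$.
Take a finite lattice and a set $S$ of $K$ impurities, and fix the conserved number of bosons plus molecules at any value $\ge K$.
Let $|T\rangle$ be the configuration in which the impurities in $T\subseteq S$ are in the open channel and the others are molecules.
The corresponding diagonal block of $\hat H$ is $\hat H_T+\tilde\nu(K-|T|)$, where
\begin{align}
\hat H_T=\hat H_b+U_{bc}\sum_{i\in T}\hat b_i^\dag\hat b_i
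\end{align}
acts on the remaining bosons.
Let $\mathcal E_T$ be its lowest eigenvalue and $\Psi_T$ its normalized ground state, which is positive by the Perron-Frobenius theorem.
Let $\mathcal E_{T,i}$ be the lowest eigenvalue of $\hat H_T-|U_{bc}|\hat b_i^\dag\hat b_i$.
We define two densities by
\begin{align}
\sqrt{n_-}&=\min_{T,\,i\in T}\langle\Psi_{T\setminus i}|\hat b_i|\Psi_T\rangle,\nonumber\\
n_+&=\max_{T,\,i\in T}(\mathcal E_T-\mathcal E_{T,i})/|U_{bc}|.
\end{align}
None of these quantities depends on $g$ or $\nu$.
Finally, let $E^{\rm s}(\omega)$ be the lowest eigenvalue of the spin Hamiltonian
\begin{align}
\hat H^{\rm s}(\omega)=\sum_T\big[\mathcal E_T+\tilde\nu(K-|T|)\big]|T\rangle\langle T|
-\omega\sum_i\hat\sigma^x_i .
\end{align}
Then, for all $\nu$, $g$, and $\lambda$,
\begin{align}
E^{\rm s}(g\sqrt{n_+})-\frac{K^2g^2}{|U_{bc}|}\le E_S\le E^{\rm s}(g\sqrt{n_-}),
\label{eq:sandwich}
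\end{align}
with all energies measured from the same origin.

For the upper bound, let $f_T\ge0$ be the ground vector of $\hat H^{\rm s}(g\sqrt{n_-})$ and use the trial state $\sum_Tf_T|T\rangle\Psi_T$.
The diagonal terms equal those of the spin model.
Each spin-flip matrix element is at most $-g\sqrt{n_-}$, and the bound follows.

For the lower bound, write an arbitrary normalized state as $\sum_Tf_T|T\rangle\Phi_T$, with $f_T\ge0$ and $\|\Phi_T\|=1$.
Put $t_T=\langle\Phi_T|\hat H_T|\Phi_T\rangle-\mathcal E_T\ge0$.
The variational principle for $\mathcal E_{T,i}$ gives $\|\hat b_i\Phi_T\|^2\le n_++t_T/|U_{bc}|$, and therefore
\begin{align}
|\langle\Phi_{T\setminus i}|\hat b_i|\Phi_T\rangle|\le\sqrt{n_+}+\sqrt{t_T/|U_{bc}|}.
\end{align}
With $F_T=\sum_{i\in T}f_{T\setminus i}$, we obtain
\begin{align}
\langle\hat H\rangle\ge{}&\langle f|\hat H^{\rm s}(g\sqrt{n_+})|f\rangle\nonumber\\
&+\sum_T\Big[f_T^2t_T-2gF_Tf_T\sqrt{t_T/|U_{bc}|}\Big].
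\end{align}
Completing the square shows that each bracket is at least $-g^2F_T^2/|U_{bc}|$.
The Cauchy-Schwarz inequality gives $\sum_TF_T^2\le K\sum_T\sum_{i\in T}f_{T\setminus i}^2\le K^2$.
This proves Eq.~\eqref{eq:sandwich}.

Since $|dE^{\rm s}/d\omega|\le K$, one consequence is
\begin{align}
|E_S(g)-E_S(0)|\le Kg\sqrt{n_+}+K^2g^2/|U_{bc}|
\label{eq:cont}
\end{align}
for every $\nu$.
Thus $V_3$ has a finite limit as the resonance narrows, however strongly the medium interacts.

The inputs of Eq.~\eqref{eq:sandwich} describe a Bose gas in weak static potentials.
That problem has no small denominator, and the loop expansion applies to it with $\epsilon(n)=U_{bc}n$.
It gives
\begin{align}
\mathcal E_T&=|T|\epsilon_c-\sum_{i<j\in T}J_{ij}+O(\lambda^2),\nonumber\\
J_{ij}&=\frac{U_{bc}^2}{U_{bb}}D(r_{ij})
=4\lambda\mu_b\frac{U_{bc}^2}{U_{bb}^2}\,\frac{e^{-r_{ij}/\xi}}{r_{ij}/\xi},
\label{eq:J}
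\end{align}
where $\epsilon_c=U_{bc}n_0+O(\lambda)$ is the exact energy of one open-channel impurity at $g=0$.
The same expansion of $\mathcal E_{T,i}$ gives $n_+=n_0[1+O(\lambda)]$.

At leading order, $\Psi_T$ and $\Psi_{T\setminus i}$ are phonon coherent states that differ by the cloud of impurity $i$.
Their overlap is $e^{-\eta/2}$, with
\begin{align}
\eta=U_{bc}^2n_0\int\frac{d^3q}{(2\pi)^3}\frac{q^2/2M_b}{\omega_q^3}
=\frac{2\lambda}{\pi}\frac{U_{bc}^2}{U_{bb}^2},
\end{align}
where $\omega_q=q\sqrt{q^2+\xi^{-2}}/2M_b$.
The clouds and the depletion shift $\hat b_i/\sqrt{n_0}$ by $O(\lambda)$, because every such contribution contains a phonon line.
Hence $n_-=n_0[1+O(\lambda)]$ as well.

The two sides of Eq.~\eqref{eq:sandwich} now agree up to $O(\lambda y+y^2)$, and we arrive at
\begin{align}
E_S&=K\tilde\nu+E^{\rm I}_S+O(\lambda^2+y^2),\label{eq:reduction}\\
\hat H^{\rm I}_S&=\sum_{i\in S}\big(\delta\hat P_i-\Omega\hat\sigma^x_i\big)
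-\sum_{i<j\in S}J_{ij}\hat P_i\hat P_j .\label{eq:ising}
\end{align}
Here $E^{\rm I}_S$ is the lowest eigenvalue of the Ising Hamiltonian $\hat H^{\rm I}_S$, and $\delta=\epsilon_c-\tilde\nu$ is the detuning.
The error is uniform in $\delta$, and it is negligible compared with $J_{ij}$ for $y\ll\sqrt\lambda$.
The ratio $J_{ij}/\Omega$ may be arbitrarily large.

{\it Saturated Fujita-Miyazawa-type three-body force.---}
Let $V^{\rm I}_K$ be the potentials formed from $E^{\rm I}_S$, so that $V_K=V_K^{\rm I}+O(\lambda^2+y^2)$ for $K\ge2$.
For $J_{ij}\ll\Omega$, the three-body term first appears at second order in $J_{ij}$.
One bond excites an impurity to $|\Delta\rangle$ and another returns it to $|N\rangle$:
\begin{align}
V^{\rm I}_3\simeq-\frac{2p^3(1-p)}{\sqrt{\delta^2+4\Omega^2}}\sum_{\rm cyc}J_{12}J_{13},
\end{align}
with $p=\langle N|P|N\rangle$.
This equals the resonant part of Eq.~\eqref{eq:V3}, where $\epsilon'\simeq U_{bc}p$ and $\epsilon''\simeq-2U_{bc}^2p(1-p)/R$.
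For $|\delta|\lesssim\Omega$ the two descriptions overlap in the range $\lambda\ll y\ll\lambda^{2/3}$.
Equation~\eqref{eq:ising} is therefore the all-order continuation of the FM force.

Label the impurities so that $J_{12}\ge J_{13}\ge J_{23}$.
For every $\delta$ and $\Omega$,
\begin{align}
-\Big(J_{23}+\frac12J_{13}\Big)\le V^{\rm I}_3\le0,
\label{eq:main}
\end{align}
and neither bound can be improved.
Moreover, $V_3^{\rm I}$ never increases when one side of the triangle is shortened at fixed lengths of the other two.

To prove the upper bound, consider the Trotter approximation $Z(J_{12},J_{13},J_{23})$ to ${\rm Tr}\,e^{-\beta\hat H^{\rm I}_{123}}$ with $N_\tau$ time slices.
It is a sum over variables $P_a\in\{0,1\}$, where $a=(i,l)$ labels an impurity and a slice.
The diagonal elements of $e^{\beta\Omega\sigma^x/N_\tau}$ exceed the off-diagonal ones, which are positive.
Since also $J_{ij}\ge0$, the weight is proportional to $\exp(\sum_a\kappa_aP_a+\sum_{a<b}\kappa_{ab}P_aP_b)$ with all $\kappa_{ab}\ge0$.
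For such a weight, and for arbitrary $\kappa_a$, the Fortuin-Kasteleyn-Ginibre inequality~\cite{FKG} states that any two nondecreasing functions of the $P_a$ have nonnegative covariance.
The second derivatives of $\ln Z$ with respect to the bonds are covariances of the nondecreasing functions $(\beta/N_\tau)\sum_lP_{i,l}P_{j,l}$, so they are nonnegative.
It follows that
\begin{align}
Q=\ln\frac{Z(J_{12},J_{13},J_{23})\,Z(0,0,0)^2}{Z(J_{12},0,0)\,Z(0,J_{13},0)\,Z(0,0,J_{23})}
\end{align}
is nondecreasing in each bond.
It vanishes when all bonds do, so $Q\ge0$.
Letting $N_\tau\to\infty$ and then $\beta\to\infty$ turns $-Q/\beta$ into $V_3^{\rm I}$.
This proves the sign and the monotonicity.

For the lower bound, we use parts of the three-body ground state as trial states for the pairs, in the spirit of Hall and Post~\cite{HallPost}.
Let $\langle\cdots\rangle$ refer to that ground state, and put $\hat k_i=\delta\hat P_i-\Omega\hat\sigma_i^x$ and $s=\langle\hat P_3\rangle$.
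Then
\begin{subequations}
\begin{align}
E^{\rm I}_{12}&\le\langle\hat k_1+\hat k_2-J_{12}\hat P_1\hat P_2\rangle,\label{eq:ta}\\
E^{\rm I}_{13}&\le2\langle\hat k_3\rangle-J_{13}s^2,\label{eq:tb}\\
E^{\rm I}_{13}&\le2E^{\rm I}_1,\qquad E^{\rm I}_{23}\le2E^{\rm I}_1.\label{eq:tc}
\end{align}
\end{subequations}
The trial state in Eq.~\eqref{eq:ta} is the reduced density matrix of impurities 1 and 2.
In Eq.~\eqref{eq:tb} it consists of two copies of the reduced density matrix of impurity 3.
In Eq.~\eqref{eq:tc} it is a product of one-impurity ground states.
We average the two bounds on $E^{\rm I}_{13}$ and insert the results into Eq.~\eqref{eq:def}:
\begin{align}
-V^{\rm I}_3&\le J_{13}\big(\langle\hat P_1\hat P_3\rangle-s^2/2\big)+J_{23}\langle\hat P_2\hat P_3\rangle\nonumber\\
&\le J_{13}(s-s^2/2)+J_{23}s\le\tfrac12J_{13}+J_{23}.
\end{align}

Equality is reached for $\Omega\to0$ at $\delta=J_{13}/2$.
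There $E^{\rm I}_1=E^{\rm I}_{13}=E^{\rm I}_{23}=0$, $E^{\rm I}_{12}=J_{13}-J_{12}$, and $E^{\rm I}_{123}=J_{13}/2-J_{12}-J_{23}$.
The upper bound is reached for $\Omega\to0$ at any $\delta<0$, which completes the proof.
The resonance thus raises the three-body potential from order $\lambda^2$ to order $\lambda$, the order of the Yukawa potential itself, and no further.

For an equilateral triangle with $J_{ij}=J$, the whole line shape is explicit.
The ground state is positive and hence permutation symmetric.
For $K\le3$, $E_S^{\rm I}$ is then the lowest eigenvalue of the symmetric tridiagonal matrix
\begin{align}
H_{mm}&=m\delta-\tfrac12m(m-1)J,\nonumber\\
H_{m,m+1}&=-\Omega\sqrt{(m+1)(K-m)},
\label{eq:tri}
\end{align}
where $m=0,\dots,K$ counts the open-channel impurities.
For $\Omega\to0$ this gives
\begin{align}
V_3^{\rm I}=\begin{cases}
-3\delta,&0\le\delta\le J/2,\\
-3(J-\delta),&J/2\le\delta\le J,\\
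0,&\text{otherwise}.
\end{cases}
\label{eq:tent}
\end{align}
The perturbative divergence is replaced by a dip of depth $3J/2$ and full width $J$, displaced from the one-impurity resonance.

In the window $J/2<\delta<J$, the interaction is purely of three-body type.
One or two impurities remain molecules, whereas three gain enough Yukawa energy to open together.
Fourth-order perturbation theory in Eq.~\eqref{eq:tri} gives the residual pair potential
\begin{align}
V_2^{\rm I}=-\frac{4\Omega^4}{\delta^2}\Big(\frac{1}{2\delta-J}-\frac{1}{2\delta}\Big)+O(\Omega^6),
\end{align}
which has the form familiar from Rydberg dressing~\cite{Henkel}.
The ratio $V_3^{\rm I}/V_2^{\rm I}$ therefore grows as $(J/\Omega)^4$.
For $\delta=2J/3$ and $\Omega=J/10$, these formulas give $V^{\rm I}_3\approx-J$ and $V^{\rm I}_2\approx-2\times10^{-3}J$.
No cancellation between attraction and repulsion has to be arranged.

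The window does not rely on the expansion in $\lambda$.
Let $-J<0$ and $V_3^{\rm bg}$ denote the exact two- and three-body energies of open-channel impurities.
By Eq.~\eqref{eq:cont}, the limit $g\to0$ gives $V_2=0$ and $V_3=3(\delta-J)+V_3^{\rm bg}<0$ throughout $J/2<\delta<J-V_3^{\rm bg}/3$.

The construction extends to any $K$.
Place the impurities on a regular $K$-gon, so that $\bar J=\sum_{j\ne i}J_{ij}$ is independent of $i$.
Every nonempty proper subset $T$ has positive bonds to its complement, and hence
\begin{align}
\delta_K\equiv\max_{T}\frac{1}{|T|}\sum_{i<j\in T}J_{ij}<\frac{\bar J}{2}.
\end{align}
For $\delta_K<\delta<\bar J/2$ and $\Omega\to0$, we then have $E^{\rm I}_T=0$ for all proper subsets.
All potentials among fewer than $K$ of these impurities vanish, while $V^{\rm I}_K=-K(\bar J/2-\delta)$.
This is of order $\lambda$, compared with $\lambda^{K-1}$ off resonance.

We close with the energy scales and the limits of the analysis.
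A sodium BEC with $n_0=10^{14}\,{\rm cm}^{-3}$ and $a_{bb}=2.8$~nm has $\xi\approx0.27\,\mu$m and $\lambda\approx0.01$.
Taking $U_{bc}=2\pi a/M_b$ with $a=20$~nm and $r_{ij}=\xi$ gives $\eta\approx0.09$ and $J/2\pi\approx0.3$~kHz.
The largest three-body shift is then about $0.45$~kHz.
Reaching $\Omega\lesssim J$ requires a much smaller $g$ than commonly used magnetic resonances provide.
A radio-frequency or Raman coupling to a molecular level, where the drive sets $g$, is better suited.
The potentials are adiabatic ones, so sweeps must be slow compared with the inverse gaps of Eq.~\eqref{eq:tri}.
As in Ref.~\cite{TNI}, boson-molecule collisions and the associated losses are not included.
Equations~\eqref{eq:sandwich} and \eqref{eq:cont} are exact for the lattice Hamiltonian, and Eq.~\eqref{eq:main} is exact for the Ising model.
The link between them, Eq.~\eqref{eq:reduction}, and the off-resonant results use the standard asymptotic expansion of the dilute gas.

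{\it Summary.---}
We have determined the three-body force among Feshbach-coupled impurities in a dilute BEC from the perturbative regime through the resonance.
Off resonance, the attractive FM process combines with two other processes of the same order into a coupling whose sign can be tuned.
At a narrow resonance, the potential among heavy impurities is attractive at leading order, and its magnitude saturates at $J_{\rm min}+J_{\rm mid}/2$.
In a finite range of detuning it is the only mediated interaction left.
These predictions can be tested by comparing the energies of one, two, and three pinned impurities as the molecular level is varied.

\end{document}
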